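\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Chains with complete connections: A telescoping proof of
the one-sided Dobrushin criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the uniqueness theory of Fern\'andez and Maillard for chains
with complete connections. (i) We give a short proof of their one-sided
Dobrushin theorem, for every bounded metric alphabet and every partition
into blocks. Averaging over a block moves a function by at most a
constant times the total oscillation it loses. Hence the successive
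averages converge uniformly, and their limit is constant by continuity.
(ii) We prove their boundary-uniformity criterion by linearity alone.
(iii) We show that the original wording of the Dobrushin theorem, which
asks for no uniformity in the site, is too generous, and we determine
exactly the matrices for which it is true.
\end{abstract}

\section{Introduction}

A chain with complete connections (Onicescu and Mihoc, 1935) is a process
whose transition probabilities may depend on its entire history. Several
processes can share the same transition probabilities. Fern\'andez and
Maillard (2003), referred to below as FM, ruled this out when the total
influence of the past on each site is smaller than one. This
\emph{one-sided Dobrushin theorem} is the counterpart of the criterion of
Dobrushin (1968) for Gibbs measures. It allows metric alphabets and
blocks of sites, and it needs no positivity of the kernels.

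The proofs of such criteria that we know belong to two families. In the
first, the single-site oscillations of a function are pictured as dust,
which each kernel lifts from one block and partly drops on other sites.
The proof then follows the dust. FM bound it, by induction on the number
of blocks, by sums of powers of a truncated matrix, and conclude with the
tail of a Neumann series. The classical Gibbsian proofs (Lanford, 1973;
F\"ollmer, 1982; Georgii, 1988, Chapter 8; Simon, 1993, Chapter V) show,
by an induction that separates visited from unvisited sites, that an
infinite sweep gains a fixed factor, and then repeat the sweep. The
method has been extended by de la Rue, Fern\'andez and Sokal (2008) and
by Deveaux and Fern\'andez (2010).

The second family relies on couplings (Dobrushin, 1970; Rebeschini and
van Handel, 2014; for chains, see also Doukhan and Wintenberger, 2008,
and Chazottes, Gallo and Takahashi, 2020). It gives a quick proof for
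single-site blocks and a discrete alphabet. The hypothesis of FM, however,
is an inequality between oscillations of functions. To cover it in this
way one would first have to extract from it couplings that control all
the sites of a block at once.

Our main purpose is to give a proof that neither follows the dust nor
builds a coupling. Let $\Delta(g)$ be the total oscillation of a function
$g$, $f_V$ the kernel of a block $V$, $D$ the diameter of the alphabet
and $\gamma<1$ the Dobrushin constant. Everything follows from the scalar
inequality
\begin{equation}\label{key}
\|f_Vg-g\|_\infty\;\le\;\frac{D}{1-\gamma}\,
\bigl[\Delta(g)-\Delta(f_Vg)\bigr]\;.
\end{equation}
As the blocks are averaged one after the other towards the past, the
right-hand side telescopes. So the averages converge uniformly. Their
limit is continuous and depends on no single site, and is therefore
constant. We never need to show that the oscillations tend to zero, which
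is the step that calls for the matrix powers or the repeated sweeps. It is
enough that $\Delta$ cannot become negative.

The one-block estimate behind \eqref{key} is the classical dusting
inequality, whose two-line proof we include. The form of \eqref{key} is
that of the hypothesis in the fixed point theorem of Caristi (1976),
which we do not use. Convergence by summable increments also appears in
the ergodic theorem of Liggett (1985, Section I.4), where it is deduced
from a decay of oscillations proved beforehand. Our contribution is to
observe that, for chains, \eqref{key} by itself gives uniqueness.

We add two complements. First, the other uniqueness criterion of FM,
boundary-uniformity, is proved without their theory of extremal chains.
Second, we settle the range of validity of the Dobrushin theorem. In the
arXiv text of FM the influence on each site is only required to be less
than one, with no uniformity, and the configurations may form any subset
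of the product space. Taken literally, either freedom makes the statement
false (Examples \ref{ex1} and \ref{ex2}). We prove it for every matrix
for which it is true (Theorem \ref{sharp}), and we extend it to
constrained spaces that obey the interpolation inequality used in the
original proof (Proposition \ref{constr}). No result of FM is used.

\section{Preliminaries}

Unless otherwise stated, the alphabet is a metric space $(E,d)$ of finite
diameter $D$, with its Borel sets. It need not be compact, complete or
separable. The space $\Omega=E^\Z$ carries the product topology and the
product $\sigma$-algebra $\F$. The coordinates in $\Lambda\subset\Z$
generate $\F_\Lambda$, and those up to $m$ generate $\F_{\le m}$. For a
finite interval $\Lambda=[l_\Lambda,m_\Lambda]$ we put
$\Lambda_-=\{j:j<l_\Lambda\}$. Juxtaposition, as in
$\omega_{\Lambda_-}\sigma_\Lambda$, means concatenation.

\begin{defi}[LIS and chains]\label{lis}
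A \textbf{left interval-specification} (LIS) $f$ assigns to each finite
interval $\Lambda$ a probability kernel $f_\Lambda(A\mid\omega)$,
$A\in\F_{\le m_\Lambda}$, $\omega\in\Omega$. Writing
$f_\Lambda g(\omega)=\int g(\sigma)f_\Lambda(d\sigma\mid\omega)$, one
requires, for all bounded $\F_{\le m_\Lambda}$-measurable $g$:
\begin{itemize}
\item[(a)] $f_\Lambda g$ is $\F_{\Lambda_-}$-measurable;
\item[(b)] $f_\Lambda g=g$ if $g$ is $\F_{\Lambda_-}$-measurable;
\item[(c)] $f_\Gamma f_\Lambda g=f_\Gamma g$ for each finite interval
$\Gamma\supset\Lambda$.
\end{itemize}
The LIS is \textbf{continuous} if $f_\Lambda(A\mid\cdot\,)$ is continuous
whenever $A\in\F_\Lambda$. A \textbf{chain} consistent with $f$ is a
probability measure $\mu$ on $\F$ with $\mu(f_\Lambda g)=\mu(g)$ for all
$\Lambda$ and $g$ as above.
\end{defi}

The oscillation of a function $g$ at the site $j$, and its total
oscillation, are
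\[
\delta_j(g)=\sup\frac{|g(\xi)-g(\eta)|}{d(\xi_j,\eta_j)}\;,\qquad
\Delta(g)=\sum_{j\in\Z}\delta_j(g)\;.
\]
The supremum is over the pairs that differ at $j$ and nowhere else, and
it is zero if there are none. A \textbf{test function} is a bounded
function $h$, $\F_\Lambda$-measurable for some finite $\Lambda$, with
$\Delta(h)<\infty$.

Test functions determine probability measures. Indeed, for nonempty
closed sets $C_i$ the continuous test functions
$\prod_{i\in\Lambda}\bigl(1-k\,d(\omega_i,C_i)\bigr)_+$ decrease, as
$k\to\infty$, to the indicator of $\{\omega_i\in C_i,\ i\in\Lambda\}$.
These events, with $\emptyset$, form a $\pi$-system generating $\F$.

\begin{defi}[Sensitivity estimator]\label{est}
Let $\cP$ be a partition of $\Z$ into finite intervals, called blocks. A
nonnegative matrix $\alpha=(\alpha_{ij})_{i,j\in\Z}$ is \textbf{adapted}
to $\cP$ if $\alpha_{ij}=0$ whenever $i\in V\in\cP$ and $j\notin V_-$. An
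adapted matrix is a \textbf{sensitivity estimator} for $f$ if
\begin{equation}\label{esti}
\delta_j(f_Vh)\;\le\;\sum_{i\in V}\delta_i(h)\,\alpha_{ij}
\end{equation}
for all $V\in\cP$, $j\in V_-$ and $\F_V$-measurable test functions $h$.
\end{defi}

This is the notion of FM, with their matrices $\alpha^V$, $V\in\cP$,
assembled into one.

\section{Uniqueness results}

\begin{theo}[One-sided Dobrushin]\label{main}
Suppose that a continuous LIS $f$ has, for some partition $\cP$, a
sensitivity estimator $\alpha$ with
\begin{equation}\label{dob}
\gamma\;=\;\sup_{i\in\Z}\,\sum_{j}\alpha_{ij}\;<\;1\;.
\end{equation}
Then at most one chain is consistent with $f$.
\end{theo}

No stationarity is assumed, and the lengths of the blocks may be
unbounded. The role of the supremum in \eqref{dob} is the subject of the
next section.

The second criterion involves no topology. In it $E$ may be any
measurable space, and $\Omega$ any subset of $E^\Z$ with the trace
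$\sigma$-algebras.

\begin{theo}[One-sided boundary-uniformity]\label{bu}
Let $f$ be a LIS and $c>0$. Suppose that for each $m\in\Z$ and each
cylinder $A\in\F_{\le m}$ one can find $n<m$ with
\begin{equation}\label{bue}
f_{[n,m]}(A\mid\xi)\;\ge\;c\,f_{[n,m]}(A\mid\eta)
\qquad(\xi,\eta\in\Omega)\;.
\end{equation}
Then at most one chain is consistent with $f$.
\end{theo}

\section{Results on the range of validity}

In place of \eqref{dob}, FM write $\sum_j\alpha_{ij}<1$ for every $i$.
For stationary or periodic estimators this is the same condition. Later,
Fern\'andez and Maillard (2007, Section 2.3) listed the criterion among
those proved for shift-invariant kernels, and asked whether such criteria
survive without uniformity in $i$. This one does not, for a reason
familiar from inhomogeneous Markov chains.

\begin{exam}\label{ex1}
Take $E=\{-1,1\}$ with the discrete metric, $w_i=(1+2^i)^{-1}$ and
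$a_i=w_i/w_{i-1}<1$. The strictly positive Markov transition
probabilities $\frac12(1+a_i\,\omega_{i-1}\,\omega_i)$ have a single-site
estimator whose only nonzero entries are $\alpha_{i,i-1}=a_i$. They carry
the law with mean $\pm w_{i-1}$ to the law with mean $\pm w_i$. Hence
there are two consistent Markov chains, with means $(w_i)$ and $(-w_i)$.
\end{exam}

In this example $\alpha w=w$. Such a vector is the only possible
obstruction.

\begin{theo}[Non-uniform estimators]\label{sharp}
Let $\alpha$ be adapted to $\cP$, with $\sum_j\alpha_{ij}\le1$ for every
$i$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The only $w:\Z\to[0,1]$ with $\alpha w=w$ is $w=0$.
\item[\rm(b)] On every bounded metric alphabet, each continuous LIS with
estimator $\alpha$ has at most one consistent chain.
\end{itemize}
\end{theo}

For (a) $\Rightarrow$ (b) we put weights on the oscillations. The use of
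weights with $\alpha w\le w$ comes from the potential theory of dusting,
for which see de la Rue, Fern\'andez and Sokal (2008). In the one-sided
setting the weights are given by a plain recursion.

Finally, consider a subset $\Omega\subset E^\Z$ with the trace topology
and $\sigma$-algebras. Following FM, the oscillations of a function of
the coordinates up to $m$ are now computed over pairs in the projection
$\Omega_{\le m}$ of $\Omega$. In \eqref{esti} one takes $m=m_V$ for $h$
and $m=l_V-1$ for $f_Vh$.

\begin{exam}\label{ex2}
Let $\Omega$ consist of two constant configurations, and let
$f_\Lambda(\,\cdot\mid\omega)$ be the point mass at $\omega$. This LIS is
continuous. No two pasts differ at exactly one site, so $\alpha=0$ is an
estimator. Yet both point masses are chains.
\end{exam}

What fails here is the \textbf{interpolation inequality}: for every $m$
and every bounded, continuous, $\F_{\le m}$-measurable $g$ with
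$\Delta(g)<\infty$,
\begin{equation}\label{interp}
|g(\xi)-g(\eta)|\;\le\;\sum_{j\le m}\delta_j(g)\,d(\xi_j,\eta_j)
\qquad(\xi,\eta\in\Omega)\;.
\end{equation}
FM apply it in the last step of their proof. On $E^\Z$ it always holds:
change $\xi$ into $\eta$ on $[-k,k]$, one site at a time, and let
$k\to\infty$.

\begin{prop}[Constrained configurations]\label{constr}
Let $E$ be separable and let $\Omega\subset E^\Z$ satisfy \eqref{interp}.
Then Theorem \ref{main} and the implication {\rm(a) $\Rightarrow$ (b)} of
Theorem \ref{sharp} hold on $\Omega$.
\end{prop}

Separability only serves to make the product $\sigma$-algebras Borel, as
FM take them to be.

\section{Proofs on uniqueness}

\subsection{Successive averages}\label{sweep}

We first set up the sequence to be studied. Given a test function $h$,
choose a block $V_0$ such that $h$ is $\F_{\le m_{V_0}}$-measurable, and
call $V_1,V_2,\dots$ the blocks that precede it, from right to left. Put
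\[
h_0=h\;,\qquad h_{n+1}=f_{V_n}h_n\;.
\]
Each $h_n$ is bounded and $\F_{\le m_{V_n}}$-measurable, and
$\mu(h_n)=\mu(h)$ for every chain $\mu$.

Moreover, $h_n=f_{\Lambda_n}h$ for $n\ge1$, where
$\Lambda_n=V_0\cup\dots\cup V_{n-1}$. Indeed, if this holds for $n$, then
(c) of Definition \ref{lis}, used twice, and (b) give
$f_{\Lambda_{n+1}}h=f_{\Lambda_{n+1}}h_n=f_{\Lambda_{n+1}}h_{n+1}
=h_{n+1}$. For large $n$, $h$ is a uniform limit of
$\F_{\Lambda_n}$-measurable simple functions. So, if $f$ is continuous,
$h_n$ is continuous for all large $n$.

\subsection{Dobrushin uniqueness}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{One block.} Let $V\in\cP$, and let $g$ be bounded and
$\F_{\le m_V}$-measurable with $\Delta(g)<\infty$. Put
$s=\sum_{i\in V}\delta_i(g)$. Freezing the past gives $\F_V$-measurable
test functions $g^\omega(\sigma)=g(\omega_{V_-}\sigma_V)$ with
$\delta_i(g^\omega)\le\delta_i(g)$. By (b) of Definition \ref{lis},
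$f_V(\,\cdot\mid\omega)$ is carried by the event
$\{\sigma:\sigma_{V_-}=\omega_{V_-}\}$, so
$f_Vg(\omega)=f_Vg^\omega(\omega)$.

Thus $f_Vg(\omega)$ is an average of values of $g^\omega$, while
$g(\omega)$ is one of these values. Any two of them differ by at most
$Ds$, whence
\begin{equation}\label{move}
\|f_Vg-g\|_\infty\;\le\;D\,s\;.
\end{equation}
Next, if $\xi$ and $\eta$ differ only at $j\in V_-$, write
\[
f_Vg(\xi)-f_Vg(\eta)\;=\;f_V(g^\xi-g^\eta)(\xi)
+\bigl[f_Vg^\eta(\xi)-f_Vg^\eta(\eta)\bigr]\;.
\]
Since $\|g^\xi-g^\eta\|_\infty\le\delta_j(g)\,d(\xi_j,\eta_j)$, and
\eqref{esti} applies to the bracket, we get the dusting inequality
\begin{equation}\label{dust}
\delta_j(f_Vg)\;\le\;\delta_j(g)+\sum_{i\in V}\delta_i(g)\,\alpha_{ij}
\qquad(j\in V_-)\;.
\end{equation}
The other oscillations of $f_Vg$ vanish. Summing over $j$, we find
$\Delta(f_Vg)\le\Delta(g)-s+\gamma s$. Together with \eqref{move}, this
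is \eqref{key}.

\smallskip
\emph{All blocks.} Let $h$ be a test function. Adding the inequalities
\eqref{key} for $g=h_n$ and $V=V_n$ gives
\[
\sum_{n\ge0}\|h_{n+1}-h_n\|_\infty\;\le\;
\frac{D}{1-\gamma}\,\Delta(h)\;<\;\infty\;.
\]
So $h_n$ converges uniformly to a continuous function $h_\infty$. As
$h_n$ depends only on the sites up to $m_{V_n}$, and
$m_{V_n}\to-\infty$, the limit takes the same value at all configurations
that differ from a given one at finitely many sites. These are dense in
$\Omega$, so $h_\infty$ is a constant. For every chain $\mu$,
\[
\mu(h)\;=\;\lim_{n}\mu(h_n)\;=\;h_\infty\;,
\]
which does not depend on $\mu$. Hence any two chains coincide.
\end{proof}

\subsection{One-sided boundary-uniformity}

The first step below is that of FM. The second replaces their appeal to
extremal chains by a variant of the standard passage from a Harnack
inequality to a Liouville theorem.

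\begin{proof}[\bf Proof of Theorem \ref{bu}]
Let $\mu$ and $\nu$ be chains. Integrating \eqref{bue} against
$\nu(d\xi)\,\mu(d\eta)$ gives $\nu\ge c\mu$ on cylinders, hence on $\F$
by the monotone class theorem. Therefore
\[
\mu+(1+c)(\nu-\mu)\;=\;c\,\nu+(\nu-c\mu)
\]
is a probability measure, and by linearity it is a chain. Repeating the
step, $\mu+(1+c)^k(\nu-\mu)$ is a probability measure for every $k$. This
forces $\nu=\mu$.
\end{proof}

\section{Proofs on the range of validity}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
\textbf{(a) $\Rightarrow$ (b).} We keep the notation of Section
\ref{sweep}. Inequality \eqref{dust} did not use \eqref{dob}, and it
shows that all $\Delta(h_n)$ are finite. Define weights from left to
right by
\[
w^n_i=1\quad(i\le m_{V_n})\;,\qquad
w^n_i=\sum_{j<i}\alpha_{ij}\,w^n_j\quad(i>m_{V_n})\;.
\]
By induction on $i$, $0\le w_i^{n+1}\le w_i^n\le1$. The limit in $n$
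solves $\alpha w=w$ by dominated convergence, so it is zero.

For $k<n$ we have $\alpha w^n=w^n$ on $V_k$. Multiplying \eqref{dust} by
$w^n_j$ and summing therefore gives
$\sum_jw^n_j\delta_j(h_{k+1})\le\sum_jw^n_j\delta_j(h_k)$. Hence
\[
\Delta(h_n)\;=\;\sum_jw^n_j\,\delta_j(h_n)\;\le\;
\sum_jw^n_j\,\delta_j(h)\;\longrightarrow\;0\;,
\]
because the last sum runs over a fixed finite set. For two chains $\mu$,
$\nu$ and large $n$, \eqref{interp} yields
$|\mu(h)-\nu(h)|=|\mu(h_n)-\nu(h_n)|\le D\,\Delta(h_n)$. So $\mu=\nu$.

\smallskip
\textbf{(b) $\Rightarrow$ (a).} We use a symmetric, non-stationary form
of the linear example in Section 5 of FM. On $E=\{-1,1\}$ with the
discrete metric, put
\[
p_i(\omega)=\frac12\Bigl(1+\omega_i\sum_j\alpha_{ij}\,\omega_j\Bigr)\;,
\qquad
f_\Lambda g(\omega)=\sum_{\sigma_\Lambda}
\Bigl(g\prod_{i\in\Lambda}p_i\Bigr)(\omega_{\Lambda_-}\sigma_\Lambda)\;.
\]
Each $p_i$ is nonnegative, continuous and $\F_{\le i}$-measurable, and
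its sum over $\omega_i$ is one. Summing over the letters from right to
left shows that $f$ is a LIS. Its kernels preserve continuity.

For $V\in\cP$, the letters in $V$ are independent under
$f_V(\,\cdot\mid\omega)$. Flipping $\omega_j$, $j\in V_-$, changes the
probability of $\sigma_i=1$ by $\pm\alpha_{ij}$. The mean of an
$\F_V$-measurable $h$ is affine in this probability, with slope at most
$\delta_i(h)$ in absolute value. Changing these probabilities one at a
time gives \eqref{esti}.

Suppose now that $w:\Z\to[0,1]$ is nonzero and $\alpha w=w$. Let $\mu_n$
be the law under which the letters at the sites $i\le-n$ are independent
with means $w_i$, and the later ones are drawn successively according to
the $p_i$. By induction on $i$, $\mu_n(\omega_i)=w_i$ for all $i$. Also,
$\mu_n(f_\Lambda g)=\mu_n(g)$ as soon as $l_\Lambda>-n$. Since $\Omega$
is compact and metrizable, $(\mu_n)$ has a weak limit point. Both
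identities pass to this limit when $g$ is continuous, which suffices to
show that it is a chain with means $w$. The same construction gives a
chain with means $-w$, so (b) fails.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{constr}]
Condition \eqref{dob} implies (a), since $\alpha w=w$ gives
$\sup w\le\gamma\sup w$. It thus suffices to repeat the proof of
(a) $\Rightarrow$ (b) with continuous test functions. Only the derivation
of \eqref{dust} must change, because $\omega_{V_-}\sigma_V$ may be
forbidden.

Let $g$ be bounded, continuous and $\F_{\le m_V}$-measurable, with
$\Delta(g)<\infty$. Replace the frozen function by its usual Lipschitz
extension (McShane, 1934),
\[
g^\eta(\sigma)\;=\;\inf\Bigl\{g(\zeta)+\sum_{i\in V}\delta_i(g)\,
d(\sigma_i,\zeta_i)\;:\;\zeta\in\Omega,\ \zeta_{V_-}=\eta_{V_-}\Bigr\}\;.
\]
This is an $\F_V$-measurable test function with
$\delta_i(g^\eta)\le\delta_i(g)$. By \eqref{interp}, $g=g^\eta$ on the
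configurations with past $\eta_{V_-}$, while
$g\le g^\eta+\sum_{j\in V_-}\delta_j(g)\,d(\xi_j,\eta_j)$ on those with
past $\xi_{V_-}$. Integrate these two relations, and apply \eqref{interp}
and \eqref{esti} to the continuous function $f_Vg^\eta$. For all
$\xi,\eta\in\Omega$ we obtain
\[
f_Vg(\xi)-f_Vg(\eta)\;\le\;\sum_{j\in V_-}
\Bigl[\delta_j(g)+\sum_{i\in V}\delta_i(g)\,\alpha_{ij}\Bigr]
d(\xi_j,\eta_j)\;.
\]
By symmetry this gives \eqref{dust}. As the brackets are summable and $d$
is bounded, it also shows that $f_Vg$ is continuous, so the step can be
iterated.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Caristi, J. (1976). Fixed point theorems for mappings satisfying
inwardness conditions. \emph{Trans. Amer. Math. Soc.} 215, 241--251.

Chazottes, J.-R., Gallo, S. and Takahashi, D. Y. (2020). Optimal Gaussian
concentration bounds for stochastic chains of unbounded memory.
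arXiv:2001.06633.

de la Rue, T., Fern\'andez, R. and Sokal, A. D. (2008). How to clean a
dirty floor: Probabilistic potential theory and the Dobrushin uniqueness
theorem. \emph{Markov Process. Related Fields} 14, 1--78.
arXiv:0704.3156.

Deveaux, V. and Fern\'andez, R. (2010). Partially ordered models.
arXiv:1002.4868.

Dobrushin, R. L. (1968). The description of a random field by means of
conditional probabilities and conditions of its regularity.
\emph{Theory Probab. Appl.} 13, 197--224.

Dobrushin, R. L. (1970). Prescribing a system of random variables by
conditional distributions. \emph{Theory Probab. Appl.} 15, 458--486.

Doukhan, P. and Wintenberger, O. (2008). Weakly dependent chains with
infinite memory. \emph{Stochastic Process. Appl.} 118, 1997--2013.

Fern\'andez, R. and Maillard, G. (2003). Chains with complete
connections: General theory, uniqueness, loss of memory and mixing
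properties. arXiv:math/0305026. Published in \emph{J. Stat. Phys.} 118
(2005), 555--588. Our references are to the arXiv text.

Fern\'andez, R. and Maillard, G. (2007). Uniqueness and non-uniqueness of
chains on half lines. arXiv:0705.0808.

F\"ollmer, H. (1982). A covariance estimate for Gibbs measures.
\emph{J. Funct. Anal.} 46, 387--395.

Georgii, H.-O. (1988). \emph{Gibbs Measures and Phase Transitions}.
De Gruyter.

Lanford, O. E. (1973). Entropy and equilibrium states in classical
statistical mechanics. \emph{Lecture Notes in Physics} 20, 1--113.
Springer.

Liggett, T. M. (1985). \emph{Interacting Particle Systems}. Springer.

McShane, E. J. (1934). Extension of range of functions.
\emph{Bull. Amer. Math. Soc.} 40, 837--842.

Onicescu, O. and Mihoc, G. (1935). Sur les cha\^{\i}nes de variables
statistiques. \emph{Bull. Sci. Math.} 59, 174--192.

Rebeschini, P. and van Handel, R. (2014). Comparison theorems for Gibbs
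measures. \emph{J. Stat. Phys.} 157, 234--281. arXiv:1308.4117.

Simon, B. (1993). \emph{The Statistical Mechanics of Lattice Gases},
Vol.~I. Princeton University Press.

\endgroup
\end{document}
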